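\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for non-aspherical targets]{Finite time blow-up of biharmonic map flow for every non-aspherical target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give conformally round metrics on $S^4$ for which the extrinsic biharmonic map flow into every closed non-aspherical target has solutions that blow up in finite time. For the round metric, we prove the same for generic embeddings of such targets of dimension at least four.
\end{abstract}

\subjclass{58E20, 35K55, 35B44}
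\keywords{biharmonic map flow, finite time blow-up, quantitative Sard theorem.}
\maketitle

\section{Introduction}

Let $N\subset\Real^K$ be a closed connected smooth submanifold and let $(M,g)$ be a closed connected Riemannian four-manifold. For $u:M\to N$, put
\[
E(u;U)=\int_U\abs{\triangle_g u}^2dv_g,\qquad E(u)=E(u;M).
\]
If $P(y)$ denotes the orthogonal projection onto $T_yN$, the (extrinsic) biharmonic map flow is
\begin{equation}\label{eqn:flow}
\partial_tu=-\tau(u),\qquad \tau(u)=P(u)\triangle_g^2u.
\end{equation}
It satisfies $\frac{d}{dt}E(u)=-2\norm{\partial_tu}_{L^2}^2$. A smooth initial map determines a unique maximal smooth solution, which depends continuously on it.

Lamm \cite{Lamm} proved global existence for small energy. Gastel \cite{Ga} and Wang \cite{W07} constructed global weak solutions, which become singular only when energy concentrates. Cooper \cite{Co} found equivariant solutions from a ball to $S^4$ that blow up in finite or infinite time. Finite time blow-up, known for the harmonic map flow of surfaces since \cite{CDY}, was established by Liu and Yin \cite{LY}. Their domain is the round $S^4$ and their target is $M'\#T^m$, with $m>4$ and $\pi_4(M')\ne0$. Following Chen and Li \cite{CL}, they use the torus summand to force a long neck, which contradicts a no neck theorem (see also \cite{QT,To}). We remove the torus summand and the restrictions on $\pi_4$ and on the dimension.

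We call $o\in M$ a \emph{pole} if $S^1$ acts isometrically on $M$ and there are coordinates $x\in\mathbb C^2$ centered at $o$ in which the action is scalar multiplication and $g=e^{2\phi}\abs{dx}^2$. Recall that $N$ is aspherical if $\pi_k(N)=0$ for all $k\geq2$.

\begin{thm}\label{thm:main}
Suppose that $M$ has a pole $o$ at which
\begin{equation}\label{eqn:curv}
\mathrm{Ric}>\tfrac13\,\mathrm{Scal}\cdot g .
\end{equation}
Let $N\subset\Real^K$ be any closed submanifold which is not aspherical. Then there is $\Lambda$ with the following property. For every $p\in N$ and $\eps>0$ there is a smooth $u_0:M\to N$, with $E(u_0)\le\Lambda$ and $u_0=p$ outside $B_\eps(o)$, such that the flow starting from $u_0$ blows up before time $\eps$.
\end{thm}

Condition \eqref{eqn:curv} holds if the sectional curvature at $o$ is a negative constant. An example is $S^4$ with the metric $\exp(4\abs x^2\chi(\abs x/\rho))g_{\rm round}$, where $x$ is the stereographic coordinate and $\chi$ is a cut-off function equal to $1$ near $0$. This metric is round outside a small cap, tends to the round one in $C^1$ as $\rho\to0$, and works for all targets at once. The targets include $S^n$ for $n\geq2$, $\mathbb{CP}^n$, and every closed manifold of positive dimension with finite fundamental group, each with any smooth metric and any isometric embedding.

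Without \eqref{eqn:curv}, an arbitrarily small perturbation of the target suffices.

\begin{thm}\label{thm:round}
Let $M$ be the round $S^4$, or any closed four-manifold with a pole. Suppose that $N\subset\Real^K$ is not aspherical and $\dim N\geq4$. There are $f_1,\dots,f_L\in C^\infty(N)$ such that, for almost every small $\mu\in\Real^L$, the conclusion of Theorem \ref{thm:main} holds for
\[
N_\mu=\{(y,\mu_1f_1(y),\dots,\mu_Lf_L(y)):y\in N\}\subset\Real^{K+L}
\]
and for every submanifold sufficiently $C^\infty$-close to $N_\mu$.
\end{thm}

The idea behind Theorem \ref{thm:main} is as follows. Near $o$, the energy is a conformally invariant functional plus a Dirichlet term, which is positive by \eqref{eqn:curv}. This term pushes a bubble of size $\lambda$ to shrink with a force of order $\lambda^2$. For $S^1$-invariant maps there is no competing force of order $\lambda$. If no solution blows up, then a min-max argument over a higher homotopy group, in the spirit of Sacks and Uhlenbeck \cite{SU}, gives solutions that keep a bubble for a fixed time and lose almost no energy. A Pohozaev identity would rule this out, except for a factor $\abs{\log\lambda}$. For analytic targets one might try to remove this factor by a \L ojasiewicz inequality, as in \cite{Ru}. For smooth targets we use instead Yomdin's quantitative Sard theorem \cite{Yo}. It shows that the bubbles have too few energy levels to supply energy at a steady rate.

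Section \ref{sec:neck} contains the neck analysis and Section \ref{sec:levels} the count of energy levels. They are combined in Section \ref{sec:persist}. Both theorems are proved in Section \ref{sec:proof}.

\begin{rem}
The hypothesis on $N$ cannot be dropped. For $N=(S^1)^n\subset\mathbb C^n$, each component is locally $e^{i\varphi}$ and has the convex energy $\int\abs{\triangle_g\varphi}^2+\abs{\nabla\varphi}_g^4$. Thus $\frac d{dt}\norm{\varphi_t}_{L^2}^2\le-2\norm{\triangle_g\varphi_t}_{L^2}^2$, and $u(t)$ has a strong $W^{2,2}$ limit at each finite time. No energy concentrates, so the flow is global.
\end{rem}

\begin{rem}
We do not know whether blow-up occurs on the exactly round $S^4$ for \emph{every} non-aspherical submanifold. The theorem of \cite{LY}, which allows every embedding of its targets, is therefore not formally contained in ours. By Lemma \ref{lem:exceptional}, a counterexample would have a bubble through each of its points.
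\end{rem}

\section{Neck analysis for invariant maps}\label{sec:neck}

From now on all maps are $S^1$-invariant. The flow preserves this property by uniqueness. We dilate the coordinates at $o$ so that they cover $\bar B_8$, and use $B_r,\nabla,\triangle$ for the flat metric. Conformal covariance of the Paneitz operator gives
\begin{equation}\label{eqn:paneitz}
e^{4\phi}\triangle_g^2u=\triangle^2u-\operatorname{div}(S\nabla u),\qquad S_{ij}=2\,\mathrm{Ric}_{ij}-\tfrac23\,\mathrm{Scal}\cdot g_{ij}.
\end{equation}
When \eqref{eqn:curv} holds, we choose the dilation so that $S$ and $S+\frac12x\cdot\nabla S$ are positive definite on $\bar B_1$.

Write $x=e^{-s}\theta$ with $\theta\in S^3$, and let $\tn$ be the gradient on the cylinder. Then
\[
\abs x^4\triangle^2=\mathcal L:=(\partial_s^2+\triangle_\theta)^2-4\partial_s^2.
\]
Set $r_j=e^{-j}$, $A_j=B_{r_j}\setminus B_{r_{j+1}}$ and $Q_j=[j,j+1]\times S^3$. A star on $A_j$ or $Q_j$ denotes the union with its two neighbors. Norms on $Q_j$ use the product metric. Put
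\[
a_j=\norm{\tn u}_{H^3(Q_j)},\qquad b_j=\norm{\tn u}_{H^1(Q_j)},\qquad \tau_j=\norm{\tau(u)}_{L^2(A_j,dv_g)}
\]
and, for a given $p\in N$,
\[
\alpha_n=\norm{u-p}_{L^2(B_1)}+\norm{\tau(u)}_{L^2(B_1)}+\sum_{i=0}^n\tau_i .
\]
Positive constants $c,C$ depend only on $M$, $N$ and a number $\Lambda\geq1$, unless a subscript shows further dependence. If $E(u)\le\Lambda$, Hardy's inequality gives $\sum_{j\geq-2}b_j^2\le C$.

\begin{thm}\label{thm:neck}
There are $\eps_1,\eps_2\in(0,1)$ with the following property. Let $u$ be smooth with
\begin{equation}\label{eqn:bounds}
E(u)\le\Lambda,\qquad\norm{\tau(u)}_{L^2(B_1)}\le\Lambda .
\end{equation}
Put $J=\{j\geq1:b_j\geq\eps_1\}$ and $m=m(u)=\inf J$, so that $\#J\le C$.

(a) For all $j\geq1$, we have $a_j\le C\big(r_j+\sum_{i\in J}e^{-\abs{i-j}}\big)$.

(b) Suppose that \eqref{eqn:curv} holds, that $E(u;B_{r_1})\geq1/\Lambda$, and that $\alpha_n\le\eps_2$ for some $n$. Then $n<m<\infty$, and $a_j\le Cr_j^2$ for $1\le j\le n/2$.
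\end{thm}

As in \cite{LYneck,LY}, we first estimate the angular derivatives and then recover the radial derivative from a Pohozaev identity. Here we need the exact decay rate and the sign of the curvature term.

\subsection{local estimates}

\begin{lem}\label{lem:local}
If $E(u)\le\Lambda$, $j\geq-1$ and $q\in\Real^K$, then
\begin{gather}
\norm{P(u)\mathcal Lu}_{L^2(Q_j)}\le Cr_j^2(\tau_j+b_j),\qquad \norm{P^\perp(u)\mathcal Lu}_{L^2(Q_j)}\le Cb_ja_j,\label{eqn:source}\\
\norm{u-q}_{H^4(Q_j)}\le C\big(\norm{u-q}_{L^2(Q_j^*)}+r_j^2\norm{\tau(u)}_{L^2(A_j^*)}\big).\label{eqn:elliptic}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eqn:paneitz}. Differentiating $P^\perp(u)\nabla u=0$ three times gives
\begin{equation}\label{eqn:normal}
\abs{P^\perp\mathcal Lu}\le C\big(\abs{\tn u}\abs{\tn^3u}+\abs{\tn^2u}^2+\abs{\tn u}^2+\abs{\tn u}^4\big).
\end{equation}
The action on the cylinder is free, so invariant functions locally depend on three variables. For them $H^1\subset L^6$, and the embeddings $H^1\subset L^3$ and $H^2\subset L^\infty$ are compact. Hence, on any cylinder $Q$ between $Q_j$ and $Q_j^*$,
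\[
\norm{P^\perp\mathcal Lu}_{L^2(Q)}\le C\norm{\tn u}_{H^1(Q)}\big(\norm{\tn u}_{W^{2,3}(Q)}+\norm{\tn u}_{W^{1,\infty}(Q)}\big).
\]
This proves \eqref{eqn:source}. By interpolation, the right side is at most $\eps\norm{u-q}_{H^4(Q)}+C_\eps\norm{u-q}_{L^2(Q)}$. If $Q'\subset Q$ has distance $\rho$ from $\partial Q$, the interior estimate for $\mathcal L$ now gives
\[
\norm{u-q}_{H^4(Q')}\le\tfrac12\norm{u-q}_{H^4(Q)}+C\rho^{-4}\norm{u-q}_{L^2(Q_j^*)}+Cr_j^2\norm{\tau(u)}_{L^2(A_j^*)}.
\]
The usual iteration over nested cylinders yields \eqref{eqn:elliptic}.
\end{proof}

For the rest of this section assume \eqref{eqn:bounds}. Then $a_j\le C$ and $a_j\le C_j\alpha_0$ for $j\geq1$.

\subsection{angular and radial derivatives}

Let $\bar u(s)$ be the mean of $u(s,\cdot)$ on $S^3$, and set
\[
y_j=\norm{u-\bar u}_{H^4(Q_j)}+\norm{\bar u''}_{H^2(j,j+1)},\qquad h_j=\norm{\nabla u}_{L^2(B_{r_j})}.
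\]
Note that $cy_j\le a_j\le C(y_j+\abs{\bar u'(j)})$ and $h_j\le Cr_j$.

\begin{lem}
For $j\geq1$,
\begin{gather}
y_j\le Cr_j^2a_1+C\sum_{i\geq1}e^{-2\abs{i-j}}\big((b_i+r_i^2)a_i+r_i^2\tau_i\big),\label{eqn:green}\\
a_j\le C(y_j+r_j).\label{eqn:rough}
\end{gather}
If \eqref{eqn:curv} holds, there is a constant $j_0$ such that for $j\geq j_0$,
\begin{equation}\label{eqn:sharp}
a_j^2+h_j^2\le C\Big(y_j^2+\sum_{i\geq j}r_i^2\tau_ia_i\Big).
\end{equation}
\end{lem}

\begin{proof}
On spherical harmonics of degree $k$, we have $\mathcal L=(\partial_s^2-k^2)(\partial_s^2-(k+2)^2)$. Since $u$ is even, $u-\bar u$ contains only degrees $k\geq2$. For these, the Green function on $\Real$ is the convolution of $e^{-k\abs s}/(2k)$ and $e^{-(k+2)\abs s}/(2k+4)$, which is at most $e^{-2\abs s}$. Also $\mathcal L\bar u=(\partial_s^2-4)\bar u''$, and the Green function of $\partial_s^2-4$ obeys the same bound. Apply these kernels to the bounded functions $\chi(u-\bar u)$ and $\chi\bar u''$, where $\chi=0$ for $s\le1$ and $\chi=1$ for $s\geq2$. Together with the interior estimate and \eqref{eqn:source}, this gives \eqref{eqn:green}.

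Next, let
\[
\mathcal P(s)=\int_{S^3}2u_{sss}\cdot u_s-\abs{u_{ss}}^2-2\abs{\nabla_\theta u_s}^2+\abs{\triangle_\theta u}^2-4\abs{u_s}^2\,d\theta .
\]
Then $\mathcal P'=2\int_{S^3}\mathcal Lu\cdot u_s$ and $\mathcal P(+\infty)=0$. The trace theorem gives
\[
\mathcal P(j)=-4\abs{S^3}\abs{\bar u'(j)}^2+O(y_ja_j).
\]
Since $x\cdot\nabla u=-u_s$ is tangent to $N$, \eqref{eqn:paneitz} gives
\[
\mathcal P(j)=2\int_{B_{r_j}}\big(e^{4\phi}\tau(u)+\operatorname{div}(S\nabla u)\big)\cdot(x\cdot\nabla u)\,dx .
\]
We integrate the second term by parts. The boundary terms are $O(r_j^2a_j^2)$, so
\begin{multline*}
4\abs{S^3}\abs{\bar u'(j)}^2+2\int_{B_{r_j}}(S+\tfrac12x\cdot\nabla S)(\nabla u,\nabla u)\,dx\\
\le C\Big(y_ja_j+r_j^2a_j^2+\sum_{i\geq j}r_i^2\tau_ia_i\Big).
\end{multline*}
In general the integral is $O(r_j^2)$, and \eqref{eqn:rough} follows. Under \eqref{eqn:curv} it is at least $ch_j^2$. We then get \eqref{eqn:sharp} by absorbing $r_j^2a_j^2$ for large $j$.
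\end{proof}

\subsection{proof of Theorem \ref{thm:neck}}

(a) Let $W_j=r_j+\sum_{i\in J}e^{-\abs{i-j}}$. By \eqref{eqn:green} and \eqref{eqn:rough},
\[
a_j\le CW_j+C\eps_1\sum_{i\geq1}e^{-2\abs{i-j}}a_i .
\]
We have $\sum_ie^{-2\abs{i-j}}W_i\le CW_j$. Also $\sup a_j/W_j<\infty$, because $u$ is smooth at $0$. For small $\eps_1$ this supremum is therefore at most $C$.

(b) If $J$ were empty, then $1/\Lambda\le C\sum_j\min\{r_j^2,C_j\alpha_0^2\}$. This is false for small $\eps_2$, so $m<\infty$.

Fix any $k\le m$, and now put $W_j=\alpha_kr_j^2+e^{-2(k-j)}$. We claim that
\begin{equation}\label{eqn:claim}
a_j\le CW_j\quad(j\geq1),\qquad h_j\le CW_j\quad(j_0\le j\le k).
\end{equation}
The first bound is clear for $j<j_0$ and for $j>k$. Let $\Theta=1+\sup_ja_j/W_j$ and $j_0\le j\le k$. By (a),
\[
\sum_{R\le i\le k-R}(b_i+r_i^2)\le Ce^{-R}.
\]
In \eqref{eqn:green}, we use $a_i\le C_R\alpha_0$ for $i<R$ and $a_i\le C$ for $i>k-R$. For the other $i$ we use $e^{-2\abs{i-j}}a_i\le\Theta W_j$. The terms with $\tau_i$ add up to at most $C\alpha_kr_j^2$. Thus $y_j\le(C_R+Ce^{-R}\Theta)W_j$. Moreover,
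\[
\sum_{i\geq j}r_i^2\tau_ia_i\le\Theta\alpha_k(\alpha_kr_j^4+r_k^2)+C\alpha_0r_k^2\le C\Theta W_j^2,
\]
since $W_j^2\geq\alpha_k^2r_j^4+2\alpha_kr_k^2$. Now \eqref{eqn:sharp} gives
\[
a_j+h_j\le(C_R+Ce^{-R}\Theta+C\sqrt\Theta)W_j.
\]
A large fixed $R$ yields $\Theta\le C$, which proves \eqref{eqn:claim}.

By interpolation, $\eps_1\le b_m\le C\norm{\tn u}_{L^2(Q_m)}^{2/3}a_m^{1/3}$, so $h_m\geq cr_m$. Apply \eqref{eqn:claim} with $k=m$ and $j=\lfloor m/2\rfloor-R'$. If $j\geq j_0$, we get
\[
cr_m\le h_j\le C(e^{2R'}\alpha_m+e^{-2R'})r_m .
\]
With a large fixed $R'$, this shows $\alpha_m\geq c$. If $j<j_0$, then $m$ is bounded and $\eps_1\le a_m\le C\alpha_0$ gives the same conclusion. Choosing $\eps_2<c$, we obtain $n<m$. The last assertion is \eqref{eqn:claim} with $k=n$. \qed

\section{counting the energy levels}\label{sec:levels}

In this section we show that the energy inside a long neck lies in a very thin set.

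\begin{thm}\label{thm:levels}
For an integer $\ell\geq2$, let $V_\ell$ be the set of values $E(u;B_{r_\ell})$, where $u$ satisfies \eqref{eqn:bounds} and $2\ell<m(u)<\infty$. For every $\delta>0$, the set $V_\ell$ is covered by $C_\delta e^{\delta\ell}$ intervals of length $e^{-\ell/2}$.
\end{thm}

We use the following case of Yomdin's theorem (\cite{Yo}; see also \cite[Chapter 9]{YC}).

\begin{thm}[Yomdin]\label{thm:yomdin}
Let $k\geq2$ and let $f$ be a real function on the unit ball of $\Real^d$ with $\norm f_{C^k}\le1$. For $0<\eps<1$, the set $f(\{\abs{\nabla f}\le\eps\})$ is covered by $C(d,k)\eps^{-d/k}$ intervals of length $\eps$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
We may assume that $\ell$ is large. We will reduce the problem to a bounded number of variables, losing only powers of $\ell$.

\emph{Step 1. Cutting the long necks.} Let $\rho_j=\operatorname{dist}(j,J)$ and $\Omega=\bigcup_{\rho_j\le\ell}Q_j$. Up to translations of the components of $\Omega$, there are at most $\ell^C$ possible pairs $(\Omega,J)$. So we fix one pair, and let $\mathcal U$ be the set of the corresponding restrictions $u|_\Omega$. Before translation, each $Q_j\subset\Omega$ has $j>\ell$. Theorem \ref{thm:neck}(a) then gives $a_j\le Ce^{-\rho_j}$ on $\Omega$. It also shows that the rest of $B_{r_\ell}$ has energy $O(e^{-2\ell})$.

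Let $H$ be the invariant subspace of $H^2(\Omega,\Real^K)$, with norm $\norm\cdot$, and set
\[
\mathcal B(v,w)=\int_\Omega v_{ss}\cdot w_{ss}+2\nabla_\theta v_s\cdot\nabla_\theta w_s+\triangle_\theta v\cdot\triangle_\theta w+4v_s\cdot w_s .
\]
Then $\mathcal B(v,v)$ is comparable to $\norm{\tn v}^2_{H^1(\Omega)}$. Integration by parts and \eqref{eqn:source} give, for $u\in\mathcal U$ and $\xi\in H$,
\begin{gather}
E(u;B_{r_\ell})=\mathcal B(u,u)+O(e^{-\ell}),\label{eqn:cut}\\
\abs{\mathcal B(u,\xi)}\le C\sum_je^{-\rho_j}\norm{P^\perp(u)\xi}_{L^2(Q_j)}+Ce^{-\ell}\norm\xi.\label{eqn:almost}
\end{gather}
Here and below the sums are over $Q_j\subset\Omega$.

\emph{Step 2. Coercivity.} Given $C_0$, we claim that there is a linear map $\pi:H\to\Real^d$, with $d$ and $\norm\pi$ bounded independently of $\ell$, such that
\begin{equation}\label{eqn:garding}
C_0\sum_je^{-\rho_j}\norm\xi_{L^4(Q_j)}^2+c\ell^{-2}\norm\xi^2\le\mathcal B(\xi,\xi)+\abs{\pi\xi}^2 .
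\end{equation}
Integrating in $s$ from the nearest element of $J$, we have
\[
\norm\xi_{L^4(Q_j)}^2\le C\sum_{i\in J}\norm\xi_{L^4(Q_i)}^2+C\rho_j\mathcal B(\xi,\xi).
\]
For small $c$ and a large fixed $R$, the left side of \eqref{eqn:garding} is therefore at most
\[
\tfrac12\mathcal B(\xi,\xi)+C\sum_{\rho_j\le R}\norm\xi_{L^4(Q_j)}^2.
\]
The last sum has a bounded number of terms. By compactness of $H^2\subset L^4$, each is at most $\eps\norm{\tn\xi}_{H^1(Q_j)}^2+\abs{\pi_j\xi}^2$, where $\pi_j$ has finite rank and depends, up to translation, only on $\eps$. This proves the claim.

Let $u,u'\in\mathcal U$ and $\xi=u-u'$. Then $\abs{P^\perp(u)\xi}+\abs{P^\perp(u')\xi}\le C\abs\xi^2$. Apply \eqref{eqn:almost} to both maps and use \eqref{eqn:garding} with $C_0$ large. We obtain
\[
\norm{u-u'}\le C\ell^2\big(\abs{\pi u-\pi u'}+e^{-\ell}\big).
\]
Since $\pi(\mathcal U)$ lies in a ball of radius $C\ell$, the set $\mathcal U$ is a union of at most $\ell^C$ sets of diameter at most $\ell^{-6}$. Fix one of them, $\mathcal U'$, and a map $v\in\mathcal U'$.

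\emph{Step 3. Reduction to $\Real^d$.} Let $\Pi$ be the nearest point projection to $N$. For small $\xi\in H$ with $\xi\in T_vN$ pointwise, define
\[
\Psi(\xi)=\Pi(v+\xi),\qquad F(\xi)=\mathcal B(\Psi(\xi),\Psi(\xi)),\qquad F_y(\xi)=F(\xi)+\abs{\pi\xi-y}^2 .
\]
The invariant functions in $H^2(Q_j)$ form a Banach algebra contained in $L^\infty$, and $\norm{\tn v}_{H^1(\Omega)}\le C$. So on a ball of fixed radius, the derivatives of $\Psi$ and $F$ of each positive order are bounded independently of $\ell$. Every $u\in\mathcal U'$ equals $\Psi(\xi)$ for some $\xi$ with $\norm\xi\le C\ell^{-6}$. At this $\xi$, \eqref{eqn:almost} gives $\norm{DF(\xi)}\le Ce^{-\ell}$.

We have
\[
D^2F(0)(\xi,\xi)=2\mathcal B(\xi,\xi)+2\mathcal B\big(v,D^2\Pi(v)(\xi,\xi)\big).
\]
By \eqref{eqn:almost}, \eqref{eqn:garding} and the bound for $D^3F$, we get $D^2F_y\geq c\ell^{-2}$ on a ball $\norm\xi\le c'\ell^{-2}$. For $\abs y\le\ell^{-5}$, the minimizer $\xi(y)$ of $F_y$ on this ball has norm at most $C\ell^{-3}$, so it is interior. By the implicit function theorem, $f(y)=F_y(\xi(y))$ is smooth, with
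\[
\nabla f(y)=2(y-\pi\xi(y)),\qquad\norm f_{C^k}\le\ell^{C_k}.
\]
The second bound holds because the inverse of the Hessian has norm at most $C\ell^2$.

Let $u=\Psi(\xi)\in\mathcal U'$ and $y=\pi\xi$. Then $\norm{DF_y(\xi)}\le Ce^{-\ell}$, so $\norm{\xi-\xi(y)}\le C\ell^2e^{-\ell}$ by convexity. Hence
\[
\abs{\nabla f(y)}+\abs{f(y)-\mathcal B(u,u)}\le C\ell^2e^{-\ell}.
\]
Apply Theorem \ref{thm:yomdin} to $\ell^{-C_k}f(\ell^{-5}\,\cdot)$ with $\eps=e^{-\ell}$, and recall \eqref{eqn:cut}. For large $\ell$, the values coming from $\mathcal U'$ are covered by $C_ke^{d\ell/k}$ intervals of length $e^{-\ell/2}$. It remains to choose $k>d/\delta$ and to sum over the $\ell^C$ choices made above.
\end{proof}

\section{bubbles do not persist}\label{sec:persist}

\begin{thm}\label{thm:persist}
Assume \eqref{eqn:curv}. For all $\Lambda\geq1$ and $T>0$ there is $\eps_0>0$ such that the following holds. If $u$ is a smooth invariant solution on $[0,T]$ with $E(u(t))\le\Lambda$ and $E(u(t);B_{r_1})\geq1/\Lambda$ for all $t$, then for every $p\in N$,
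\[
\sup_t\norm{u(t)-p}_{L^2(M)}+\int_0^T\norm{\partial_tu}_{L^2(M)}^2dt\geq\eps_0 .
\]
\end{thm}

By Theorem \ref{thm:neck}(b), it suffices to find one time at which $\sum_i\tau_i$ is small, whereas the energy controls only $\sum_i\tau_i^2$. We find this time in a nested sequence of intervals. For $u$ as in the theorem, define the functions of time
\[
d_k=\sum_{i\geq-1}e^{-\abs{i-k}}\tau_i^2,\qquad D_k=\sum_{i\geq-1}\frac{\tau_i^2}{1+e^{k-i}} .
\]
Comparing coefficients, we see that
\begin{equation}\label{eqn:D}
cd_k\le D_k-D_{k+1},\qquad D_k\le d_k+\norm{\partial_tu}_{L^2(B_{r_{k+1}})}^2 .
\end{equation}

\begin{lem}\label{lem:point}
If $k\geq0$ and $0<h\le\min\{r_k^4,t\}$, then $\tau_k(t)^2\le Ch^{-1}\int_{t-h}^td_k$.
\end{lem}

\begin{proof}
Rescale parabolically so that $r_k=1$. Put $w=u_t$ and $Z=u_t+\triangle_g^2u$, which is normal to $N$. By \eqref{eqn:elliptic} and the scale invariant bound $\iint\abs w^2\le\Lambda$, we have $\int_{t-h}^t\norm Z_{L^2(A_k^*)}^2\le C$. Moreover, $w_t+\triangle_g^2w=Z_t$ and
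\[
\abs{w\cdot Z_t}=\abs{Z\cdot u_{tt}}\le C\abs Z\abs w^2.
\]
Let $\zeta$ be the square of a radial cut-off function which equals $1$ on $A_k$ and is supported in $A_k^*$. Testing the equation with $\zeta^2w$ gives
\[
\tfrac d{dt}\norm{\zeta w}_{L^2}^2+c\norm{\zeta w}_{H^2}^2\le C\norm w_{L^2(A_k^*)}^2+C\norm Z_{L^2(A_k^*)}\norm{\zeta w}_{L^2}\norm{\zeta w}_{L^\infty}.
\]
By invariance, $\norm{\zeta w}_{L^\infty}\le C\norm{\zeta w}_{H^2}$, so this factor can be absorbed by Young's inequality. Now apply Gronwall's inequality, starting at the time in $[t-h,t]$ where $\norm{\zeta w}_{L^2}$ is least.
\end{proof}

Given $\gamma\in(0,\frac12]$, define $\eps_3$ by $\eps_3\sum_{i\geq0}r_i^{\gamma/4}=\eps_2/4$.

\begin{defn}
A closed interval $I\subset[0,T]$ of length $2r_n^4$ is \emph{$n$-quiet} if $\int_ID_n\le r_n^{4+\gamma}$, and $\tau_i\le\eps_3r_i^{\gamma/4}$ on $I$ for $0\le i<n$.
\end{defn}

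\begin{lem}\label{lem:quiet}
There are $\gamma$ and $n_0$, depending only on $M,N,\Lambda$, with the following property. If $\sup_t\norm{u(t)-p}_{L^2}\le\eps_2/4$ and $n\geq n_0$, then every $n$-quiet interval contains an $n'$-quiet interval for some $n'>n$.
\end{lem}

\begin{proof}
The number $\gamma$ is chosen in Step 3, and $n$ is taken large depending on it. Put
\[
\kappa=\gamma/100,\quad\delta=\gamma\kappa/2,\quad n'=n+\lfloor\kappa n\rfloor,\quad\ell=12n,\quad r=r_n .
\]
Let $I^+$ be the second half of the given interval. By Lemma \ref{lem:point} and \eqref{eqn:D},
\begin{equation}\label{eqn:tauk}
\tau_k\le Cr^{\gamma/2-2\kappa}\le\eps_3r_k^{\gamma/4}\quad\text{on }I^+,\text{ for }n\le k\le n'+1 .
\end{equation}
So only the integral condition remains to be arranged.

\emph{Step 1. Two times with almost the same inner energy.} Let $G$ be the set of $t\in I^+$ with $D_n\le n^{-2}$. Then $\abs{I^+\setminus G}\le n^2r^{4+\gamma}$. On $G$ we have $\sum_{i\geq n}\tau_i^2\le2n^{-2}$, so $\alpha_{2\ell}\le\frac34\eps_2+Cn^{-1/2}\le\eps_2$. By Theorem \ref{thm:neck}(b),
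\begin{equation}\label{eqn:good}
2\ell<m(u(t))<\infty,\qquad a_j\le Cr_j^2\quad(1\le j\le\ell),\qquad\text{for }t\in G .
\end{equation}
Set $F(t)=E(u(t);B_{r_\ell})$. By Theorem \ref{thm:levels}, $F(G)$ is covered by at most $\frac12r^{-\delta}$ closed intervals of length $r^6$. The set $\{t\in I^+:D_n\le2r^\gamma\}$ lies in $G$ and has measure at least $r^4/2$. Hence it contains $t_1,t_2$ with
\begin{equation}\label{eqn:times}
t_2-t_1\geq r^{4+\delta},\qquad\abs{F(t_1)-F(t_2)}\le r^6 .
\end{equation}

\emph{Step 2. A local energy.} Let $\eta_k(x)=\eta_0(x/r_k)$ be a radial cut-off function which is supported in $B_{r_k}$ and equals $1$ on $B_{r_{k+1}}$. Let $z=\triangle_gu$ and let $z_k$ be its mean with respect to $\eta_kdv_g$. For $n\le k<n'$, set
\[
\Phi_k=\int\eta_k\abs{z-z_k}^2dv_g,\qquad\zeta_k=r_k^{-1}\norm{\nabla z}_{L^2(A_k)}+r_k^{-2}\norm{z-z_k}_{L^2(A_k)}.
\]
Since $\Phi_k'=2\int u_t\cdot\triangle_g(\eta_k(z-z_k))$ and $u_t\cdot\triangle_gz=-\abs{u_t}^2$,
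\begin{equation}\label{eqn:localenergy}
\Phi_k'+2\int\eta_k\abs{u_t}^2dv_g\le C\tau_k\zeta_k .
\end{equation}

We always have $\zeta_k+\abs{z_k}\le Cr_k^{-2}a_k$, because $\int\eta_kz=\int(u-q)\triangle_g\eta_k$ for any constant $q$. For $t\in I^+$, the pointwise bounds for the $\tau_i$ give $\norm{u(t)-u(t_1)}_{L^2(Q_k^*)}\le Cr_k^{-2}r^4$. By \eqref{eqn:elliptic}, and \eqref{eqn:good} at $t_1$, we get $\zeta_k\le Cr^{-4\kappa}$ on $I^+$. With \eqref{eqn:tauk}, this yields
\begin{equation}\label{eqn:bad}
\int_{I^+\setminus G}\tau_k\zeta_k\,dt\le Cn^2r^{4+3\gamma/2-6\kappa}\le r^{4+4\gamma/3}.
\end{equation}

On $G$, we claim the better estimate
\begin{equation}\label{eqn:better}
\zeta_k^2+r_k^{-4}\abs{\Phi_k-F}\le C(d_k+r),
\end{equation}
with $C$ independent of $\gamma$. Let $\hat z=(\eta_1-\eta_\ell)z$. By \eqref{eqn:source} and \eqref{eqn:good}, $\norm{\triangle\hat z}_{L^2(A_i)}$ is at most $C(\tau_i+r_i)$ for $1<i<\ell$, and at most $C$ for $i=1,\ell$. The gradient of the Newton kernel is $O(\abs x^{-3})$. Therefore, for $1<j<\ell$,
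\[
r_j^{-1}\norm{\nabla z}_{L^2(A_j)}\le C\sum_{i=1}^\ell e^{-\abs{i-j}}\norm{\triangle\hat z}_{L^2(A_i)}\le C\big(\sqrt{d_j}+\sqrt{r_j}+e^{j-\ell}\big).
\]
Let $U=B_{r_k}\setminus B_{r_\ell}$. Since $d_j\le e^{j-k}d_k$ for $j\geq k$, summation gives $\norm{\nabla z}_{L^2(U)}^2\le Cr_k^2(d_k+r)$. By the Poincar\'e inequality, the mean $z_U$ of $z$ on $U$ satisfies
\[
\norm{z-z_U}_{L^2(U)}^2\le Cr_k^4(d_k+r).
\]
Also $\abs{z_U}\le C$ by \eqref{eqn:good}, and $\int_{B_{r_\ell}}\abs z\le Cr_\ell^2$. It follows that $\abs{z_k-z_U}^2\le C(d_k+r)$ and that $\int_{B_{r_\ell}}\abs{z-z_k}^2dv_g=F+O(r_\ell^2)$. This proves \eqref{eqn:better}.

\emph{Step 3. Hole filling.} Let $Y_k=\int_{t_1}^{t_2}D_k$, so that $Y_n\le r^{4+\gamma}$. Integrate \eqref{eqn:localenergy} over $[t_1,t_2]$, and use \eqref{eqn:D}, \eqref{eqn:times}, \eqref{eqn:bad} and \eqref{eqn:better}. Since $d_k\le Cr^\gamma$ at $t_1$ and $t_2$, we obtain
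\[
Y_k\le C_1(Y_k-Y_{k+1})+Cr_k^4r^\gamma+Cr^{4+4\gamma/3},
\]
where $C_1>1$ does not depend on $\gamma$. Choose $\gamma\in(0,\frac12]$ with $1-1/C_1\le e^{-2\gamma}$. As $4\kappa\le\gamma/3$, we have
\[
Y_{k+1}\le e^{-2\gamma}Y_k+Cr^{4+\gamma}e^{-4(k-n)}\qquad(n\le k<n').
\]
Thus $Y_{n'}\le Cr^{4+\gamma}e^{-2\gamma(n'-n)}$. By \eqref{eqn:times}, the average of $D_{n'}$ on $[t_1,t_2]$ is at most $Cr^\delta r_{n'}^\gamma$. Since $t_2-t_1\geq2r_{n'}^4$, some subinterval of length $2r_{n'}^4$ has at most twice this average. For large $n$, that subinterval is $n'$-quiet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persist}]
Fix $n\geq n_0$ with $2r_n^4\le T/2$. Suppose that the conclusion fails for a sufficiently small $\eps_0$. Then $[T-2r_n^4,T]$ is $n$-quiet by Lemma \ref{lem:point}. Lemma \ref{lem:quiet} gives an infinite nested sequence of quiet intervals. At their common point, $\sum_{i\geq0}\tau_i\le\eps_2/4$, so $\alpha_k\le\eps_2$ for every $k$. Theorem \ref{thm:neck}(b) then gives $k<m<\infty$ for every $k$, which is impossible.
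\end{proof}

\section{proof of the main theorems}\label{sec:proof}

\subsection{the initial maps}

Let $N$ be non-aspherical. Then $\pi_k(N)\neq0$ for some $k\geq3$, which we fix. Indeed, otherwise the universal cover would be a finite dimensional $K(A,2)$ with $A\ne0$, whereas such an Eilenberg--MacLane space has nonzero homology in infinitely many degrees.

Let $X_p$ be the space of smooth invariant maps equal to $p$ outside $B_1$. The Hopf map $(z,w)\mapsto(\abs z^2-\abs w^2,2z\bar w)$ identifies $\bar B_1/S^1$ with a three-ball. Hence $X_p$ is contained in the third loop space $\Omega^3_pN$. Call a continuous family $S^{k-3}\to X_p$ \emph{essential} if it is not homotopic to a constant in $\Omega_p^3N$. Smooth representatives of a nonzero class in $\pi_k(N)$ give such families. Set
\[
E_0(v)=\int_{\Real^4}\abs{\triangle v}^2dx,\qquad E_*=\inf_{(v_\sigma)\text{ essential}}\ \max_\sigma E_0(v_\sigma).
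\]

We have $E_*>0$. Indeed, $\norm{v-\bar v}_{L^\infty}\le C\sup_jb_j\le C\sqrt{E_0(v)}$. So a family of small energy is homotopic to the radial family $\Pi(\bar v_\sigma)$. The radial maps form a contractible space, namely the space of paths starting at $p$.

The number $E_*$ does not depend on $p$. To change $p$, shrink a family into $B_{r_\ell}$ and extend it by $\Gamma(s/\ell)$, where $\Gamma$ is a path between the two base points which is constant near its ends. The family remains essential, and the added energy is $O(1/\ell)$.

By \eqref{eqn:paneitz}, for $v\in X_p$,
\begin{equation}\label{eqn:compare}
E(v)=E_0(v)+\int S(\nabla v,\nabla v)\,dx.
\end{equation}
Shrinking $v$ preserves $E_0$ and sends the last term to zero. We can therefore choose essential families $(v^i_\sigma)$, equal to $p$ outside $B_{1/i}$, with $\max_\sigma E(v_\sigma^i)\le E_*+o(1)$ as $i\to\infty$. Take $\Lambda=E_*+1+2/E_*$.

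Suppose that the conclusion of Theorem \ref{thm:main} fails for this $\Lambda$ and some $p$. Then for all small $T$ and all large $i$, the flows starting from all the $v_\sigma^i$ are smooth on $[0,T]$.

\begin{lem}\label{lem:minmax}
In this situation, for each small $T$ and each large $i$, one of these flows satisfies
\[
\int_0^T\norm{u_t}_{L^2}^2dt+\sup_t\norm{u(t)-p}_{L^2}+\sup_t\abs{E(u(t);B_{r_1})-E_*}\le CT+o(1)
\]
as $i\to\infty$. If \eqref{eqn:curv} holds, the term $CT$ can be omitted.
\end{lem}

\begin{proof}
For any of the flows, denote the first two terms by $D$ and $\beta$. Then $D\le\Lambda$ and $\beta\le\sqrt{TD}+o(1)$. Since $H^2\subset L^\infty$ is compact for invariant maps on $A_0$, the map $u(t)$ is uniformly close to $p$ there when $T$ is small. Hence
\[
\hat u(t)=\Pi\big(p+\eta_0(u(t)-p)\big)
\]
defines a deformation of the family in $X_p$. The family stays essential, so we may choose a member with $E_0(\hat u(T))\geq E_*$.

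By the equation, \eqref{eqn:elliptic} and interpolation,
\[
\frac d{dt}\int(1-\eta_2)\abs{\triangle_gu}^2\le C\norm{u_t}_{L^2}\norm{u-p}_{H^3(A_2)}\le\eps\norm{u_t}_{L^2}^2+C_\eps\beta^2 .
\]
The integral vanishes at $t=0$. Together with $\beta^2$, it controls $\norm{u-p}^2_{H^2(A_0)}$. Choosing first $\eps$ and then $T$ small, we find that for all $t\le T$,
\begin{equation}\label{eqn:outer}
E(u(t);M\setminus B_{r_1})+E(\hat u(t);A_0)\le C\eps D+C_\eps\beta^2\le D+o(1).
\end{equation}
By \eqref{eqn:compare} and $\int\abs{\nabla\hat u}^2\le\norm{\hat u-p}_{L^2}\norm{\triangle\hat u}_{L^2}$, we have $E_0(\hat u)\le E(\hat u)+C_*\beta$. Under \eqref{eqn:curv} we may take $C_*=0$. Thus
\[
E_*\le E(u(T))+D+C_*\beta+o(1)\le E_*-D+C_*\beta+o(1).
\]
This gives $D\le C_*^2T+o(1)$ and $\beta\le C_*T+o(1)$. The bound for the third term follows from the last display, \eqref{eqn:outer} and the monotonicity of $E$.
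\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, fix a small $T$. For large $i$, the solution given by Lemma \ref{lem:minmax} contradicts Theorem \ref{thm:persist}.
\end{proof}

\subsection{proof of Theorem \ref{thm:round}}

By a \emph{bubble} we mean a nonconstant smooth invariant critical point $\omega:S^4=\Real^4\cup\{\infty\}\to N$ of $E_0$. On the round sphere, $E_0(\omega)=\int_{S^4}\abs{\triangle\omega}^2+2\abs{\nabla\omega}^2$. A \emph{cluster} is a finite list of bubbles with total energy exactly $E_*$. We call $N$ \emph{exceptional} if every $p\in N$ equals $\omega(\infty)$ for a member $\omega$ of some cluster.

\begin{lem}\label{lem:exceptional}
If $M$ has a pole and $N$ is non-aspherical and not exceptional, then the conclusion of Theorem \ref{thm:main} holds for some $p\in N$, namely for every $p$ which is not the value at $\infty$ of a member of a cluster.
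\end{lem}

\begin{proof}
Suppose that the conclusion fails for $p$. In Lemma \ref{lem:minmax}, let $T\to0$ slowly as $i\to\infty$, and choose a time at which $\norm{u_t}_{L^2}$ is least. We obtain maps $u_i$ which satisfy \eqref{eqn:bounds} with a larger $\Lambda$, with $u_i\to p$ in $L^2$ and $E(u_i;B_{r_1})\to E_*$.

By \eqref{eqn:elliptic}, $u_i\to p$ in $H^3(Q_j)$ for each fixed $j\geq1$. After passing to a subsequence, the sets $J(u_i)$ split into a fixed number of groups of bounded diameter, which move to infinity and away from each other. Translating to each group, we get in $H^3_{\rm loc}$ a nonconstant limit with $\mathcal L\omega\perp T_\omega N$. By Theorem \ref{thm:neck}(a), its derivatives decay exponentially at both ends. So $\omega$ is a $W^{2,2}$ weakly biharmonic map across $0$ and, after inversion, across $\infty$. Such maps are smooth in dimension four \cite{W04}, so $\omega$ is a bubble.

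The bound in Theorem \ref{thm:neck}(a) is summable, so no energy or oscillation remains between the groups or before the first one. Hence these bubbles form a cluster, and the first of them has $\omega(\infty)=p$.
\end{proof}

To obtain the conclusion at every base point, we use the following observation. Suppose that $p$ is as in the lemma. Given $p'\in N$ and $\eps>0$, we need data equal to $p'$ outside $B_\eps$, and the argument can be localized as follows.

Dilate the chart so that $\bar B_8\subset B_\eps(o)$. Dilating further, attach to the families $(v_\sigma^i)$ a fixed radial neck from $p$ to $p'$, lying in $B_\eps(o)\setminus B_8$ and of energy at most $\nu$. Here $\nu>0$ is as small as we wish. Multiply $g$ by a constant so that $\phi(0)=0$; this preserves $E$ and only rescales time. As the dilation increases, the metric on $B_8$ tends smoothly to the flat one, and we may require $u(0)=p$ on $B_8$ and $\nu\to0$. All the constants of Section \ref{sec:neck} used for Theorem \ref{thm:neck}(a) are then uniform, as they depend only on the geometry of a fixed coordinate ball. In the proof of Lemma \ref{lem:minmax}, take $\beta=\sup_t\norm{u(t)-p}_{L^2(B_8)}$. The only change is that the outer energy starts from $\nu=o(1)$ instead of $0$. The proof of Lemma \ref{lem:exceptional} uses $u_i$ only on $B_8$, so it applies as well. Thus these flows cannot all exist up to a fixed time, and \emph{the conclusion of Theorem \ref{thm:main} holds in full when $N$ is not exceptional.}

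It remains to show that almost no $N_\mu$ is exceptional, and that this persists under perturbation. For a bubble with $E_0(\omega)\le\Lambda$, the proof of Theorem \ref{thm:neck}(a) applies on the whole cylinder with $S=0$ and $\tau=0$. It gives
\begin{equation}\label{eqn:bubble}
a_j\le C\sum_{i\in J}e^{-\abs{i-j}}\quad(j\in\mathbb Z),\qquad1\le\#J\le CE_0(\omega).
\end{equation}
The target enters these constants only through \eqref{eqn:normal}, that is, through bounds for its second fundamental form and two derivatives of it. They do not depend on the ambient dimension.

Exceptional targets form a closed set in the smooth topology. Indeed, $E_*$ varies continuously with the embedding, because $\int\abs{\nabla v}^4\le CE_0(v)$. By \eqref{eqn:bubble}, a sequence of clusters subconverges to a cluster, as in the proof of Lemma \ref{lem:exceptional}, and the values at $\infty$ pass to the limit.

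By \eqref{eqn:bubble}, the image of any cluster is covered by $C\rho^{-3}\log(1/\rho)$ balls of radius $\rho$. To see this, note that the image of each $Q_j$ needs $C\rho^{-3}$ balls, since $\omega$ is uniformly Lipschitz on $Q_j/S^1$. After removing the $C\log(1/\rho)$ cylinders nearest to $J$, a bounded number of pieces remain, each of oscillation at most $\rho$. Since $\dim N\geq4$, we can fix $\rho$ so small that no set with such a covering is $3\rho$-dense in $N$.

Let $p_1,\dots,p_L$ be $\rho$-dense in $N$. Choose $f_j$ supported in $B_\rho(p_j)$, with its maximum attained only at $p_j$. Identifying $N_\mu$ with $N$, the energy of a bubble becomes
\[
E_\mu(\omega)=E_0(\omega)+\sum_j\mu_j^2E_0(f_j\circ\omega).
\]
For small $\mu$ the constants above apply to $N_\mu$. So no cluster of $N_\mu$ has a $2\rho$-dense image.

We claim that for almost every $\mu$, any two finite lists of bubbles with the same total $E_\mu$ have the same total $E_0(f_j\circ\,\cdot\,)$ for every $j$. Fix the lengths of the two lists. Let $\mathcal G(\boldsymbol\omega,\mu)$ be the difference of their total energies, defined on a product of copies of $H^4(S^4,N)$. The linearized Euler--Lagrange operator is elliptic and self-adjoint. By Lyapunov--Schmidt reduction and separability, the solutions of $\partial_{\boldsymbol\omega}\mathcal G=0$ are contained in countably many smooth families $(\boldsymbol\omega(y,\mu),\mu)$ with $y$ finite dimensional. Put $\tilde{\mathcal G}(y,\mu)=\mathcal G(\boldsymbol\omega(y,\mu),\mu)$. At a solution, $\partial_y\tilde{\mathcal G}=0$ and $\partial_\mu\tilde{\mathcal G}=\partial_\mu\mathcal G$. If $\mathcal G=0$ and $\partial_\mu\mathcal G\neq0$ there, then $\mu$ is a critical value of the projection of the hypersurface $\{\tilde{\mathcal G}=0,\ \partial_\mu\tilde{\mathcal G}\ne0\}$ to $\Real^L$. By Sard's theorem, these $\mu$ form a null set. For any other $\mu$ with all $\mu_j\neq0$, the equality $\partial_\mu\mathcal G=0$ is the claim.

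Suppose that $N_\mu$ is exceptional for such a small $\mu$. For each $j$, some cluster has a member $\omega$ passing through $p_j$. Then $f_j\circ\omega$ is nonconstant, so $E_0(f_j\circ\omega)>0$. All clusters have the same energy, so by the claim every cluster meets $B_\rho(p_j)$ for every $j$. Its image is then $2\rho$-dense. This contradiction proves Theorem \ref{thm:round}. \qed

\end{document}
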